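# Collisional energy loss in unstable QGP without an upper cut-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** The energy loss of a light-like parton in an unstable quark-gluon plasma, treated as an initial value problem, has been computed only numerically and with an upper cut-off. We derive a sum rule that fixes the cut-off dependence at all times and for anisotropy of any strength. The coefficient of the logarithm depends only on the asymptotic gluon mass, and the cut-off cancels against hard collisions. For the extremely prolate plasma we obtain the complete leading-order result and its late-time behavior in closed form. Exponential growth comes entirely from one singular term of the initial field. With the retarded prescription this term is absent, and the energy loss tends to a constant.

## 1 Introduction

A fast parton crossing a quark-gluon plasma (QGP) transfers energy to the medium in elastic collisions. In equilibrium the leading-order rate is known, including the constant under the logarithm. Soft and hard momentum transfers are computed separately, and the scale dividing them cancels in the sum [1,2]. The plasma formed early in a heavy-ion collision is anisotropic and has growing modes, so the energy loss can depend on time and on the initial fields.

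Carrington, Deja and Mrówczyński treated the soft contribution as an initial value problem [3]. For an extremely prolate plasma they found numerically an exponential growth in time and a logarithmic dependence on the cut-off, modulated by oscillations. They proposed to set the cut-off equal to the parton energy. Their later study [4] showed that the initial conditions matter, but it kept the cut-off and left the hard contribution open. Soft and hard parts have been combined for heavy quarks in the static approximation, which ignores the growth of the modes. This was done numerically by Romatschke and Strickland [5]. Recently Cai, Guo and Wang [6] showed that the cut-off cancels to first order in the anisotropy.

Here we remove the cut-off from the time-dependent formula of [3] without expanding in the anisotropy. The result is Eq. (31), which covers every smooth momentum distribution as well as the extremely prolate one. For the latter we also evaluate the finite terms, in Eq. (32), and identify the origin of the oscillations and of the exponential growth.

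The method rests on analyticity in a light-like momentum component. This idea is due to Caron-Huot [7] and was used for equilibrium sum rules in [8]. Instability poles are known to obstruct calculations at such momenta in anisotropic plasmas [9]. We extend the argument to the initial value problem and compute the contribution of these poles.

## 2 Formalism

### 2.1 Energy-loss formula

The plasma consists of massless partons with distribution $f({\bf p})\ge 0$ and velocities ${\bf u}={\bf p}/p$. The test parton has color factor $C_R$ and velocity ${\bf v}$, with ${\bf v}^2=1$. We define

$$m^2=\frac{\mu^2}{2}=\frac{g^2}{2}\int\frac{d^3p}{(2\pi)^3}\frac{f}{p},\qquad \kappa=\frac{g^2C_Rm^2}{8\pi},\tag{1}$$

and write $\langle\dots\rangle$ for the average with weight $f/p$. The temporal-gauge propagator is $\Delta=\Sigma^{-1}$, where $\Sigma={\bf kk}-{\bf k}^2+\omega^2\varepsilon$ and $\omega^2\varepsilon=\omega^2-\Pi$. The hard-loop polarization tensor is [4]

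$$\Pi^{ij}=\int d\Omega\,u^i\Big[F^j+\frac{u^j\,{\bf k}\cdot{\bf F}}{\omega-{\bf k}\cdot{\bf u}}\Big]
=m^2\Big\langle\delta^{ij}+\frac{k^iu^j+u^ik^j}{\omega-{\bf k}\cdot{\bf u}}-\frac{(\omega^2-{\bf k}^2)u^iu^j}{(\omega-{\bf k}\cdot{\bf u})^2}\Big\rangle,\tag{2}$$

with ${\bf F}({\bf u})=-\frac{g^2}{2(2\pi)^3}\int dp\,p^2\,\nabla f(p{\bf u})$. We call $f$ *smooth* if ${\bf F}$ is smooth on the unit sphere. We call it *extremely prolate* if it is even and supported on ${\bf u}=\pm{\bf n}$, and in that case we assume ${\bf v}\neq\pm{\bf n}$.

Let ${\bf k}=w{\bf v}+{\bf q}$ with ${\bf q}\perp{\bf v}$, and let $\omega=w+\nu$. A bar denotes evaluation at $\omega=w$. The formula of [3], in which the initial fields are generated by the parton's own current, reads

$$\frac{dE}{dt}\Big|_{\rm soft}=g^2C_R\int_{q<\Lambda}\frac{d^2q}{(2\pi)^2}\,W,\qquad
W=\int_{{\rm Im}\,\nu=\sigma}\frac{d\nu}{2\pi}\,e^{-i\nu t}\int\frac{dw}{2\pi}\,I,\tag{3}$$

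$$I={\bf v}\cdot\Delta\Big[\frac{\omega}{\nu}+({\bf k}^2-{\bf kk})\bar\Delta+\omega w\,\bar\varepsilon\bar\Delta\Big]{\bf v}.\tag{4}$$

Using $\bar\Sigma\bar\Delta=1$, we rewrite the integrand as

$$I={\bf v}\cdot\Delta\Big[\frac{w}{\nu}\,{\bf v}+\frac{\omega+w}{w}\,{\bf d}\Big],\qquad
{\bf d}={\bf v}+({\bf k}^2-{\bf kk})\bar\Delta{\bf v}.\tag{5}$$

In [3] the momenta were confined to a cylinder around ${\bf n}$. We cut off $q$ instead, because $q^2$ is the invariant momentum transfer of a collision, and the hard part is then easy to match. The $w$ integral has symmetric limits, which are sent to infinity at fixed $\nu$.

The initial field has singularities at real $w$, whose treatment is not specified in [3]. We take $\bar\Delta=\Delta(w+i0,{\bf k})$, as in equilibrium. For the explicit pole in Eq. (5) we keep a real parameter $\eta$:

$$\frac1w\;\to\;\frac1{w+i0}+i\pi\eta\,\delta(w).\tag{6}$$

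The retarded prescription is $\eta=0$ and the principal value is $\eta=1$. The initial induction is proportional to ${\bf d}/w$, so $\eta\ne0$ adds a flux tube that is uniform along the whole trajectory of the parton, including its future part.

### 2.2 Sum rule

We first show that $\Delta(w+\nu,w{\bf v}+{\bf q})$ is analytic for ${\rm Im}\,w\ge0$ when $\sigma>3m$. Put $K=(\omega,{\bf k})$ and $U=(1,{\bf u})$. The matrix $\Sigma$ is analytic in this region because ${\rm Im}\,K\cdot U\ge\sigma$. A null vector of $\Sigma$, transformed to the Lorenz gauge, would be a nonzero solution of

$$A^\mu=m^2\Big\langle\frac{A^\mu}{K^2}-\frac{K^\mu\,U\cdot A}{K^2\,K\cdot U}+\frac{U^\mu\,U\cdot A}{(K\cdot U)^2}\Big\rangle.\tag{7}$$

This equation is covariant and $m^2$ is Lorentz invariant. The vector ${\rm Im}\,K$ is time-like with length at least $\sigma$, so we can boost to a frame where ${\bf k}$ is real and ${\rm Im}\,\omega\ge\sigma$. In that frame, with Euclidean norms,

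$$|U|=\sqrt2,\qquad |K\cdot U|\ge\sigma,\qquad |K^2|\ge\sigma|K|\ge\sigma^2 .$$

The right-hand side of Eq. (7) therefore has norm at most $(3+\sqrt2)\,m^2|A|/\sigma^2<|A|$. No null vector exists, which proves the analyticity.

Next we need $\Pi$ at large $|w|$ in the closed upper half-plane. Let $f$ be smooth. The bound

$$|K\cdot U|\ge\max\big(\sigma,\;|w|(1-{\bf v}\cdot{\bf u})-q-|\nu|\big)$$

and the first form of Eq. (2) give $\Pi=O(\ln|w|)$.

For $\bar\Pi$ we use the stereographic coordinates $\boldsymbol\xi=({\bf u}-({\bf u}\cdot{\bf v}){\bf v})/(1-{\bf u}\cdot{\bf v})$, with $\xi_1$ along ${\bf q}$. For a smooth function $\psi$ on the sphere and $\zeta=w/q$,

$$\int\frac{d\Omega\;\psi}{w-{\bf k}\cdot{\bf u}}=\frac1q\int\frac{d\xi_1\,\hat\psi(\xi_1)}{\zeta-\xi_1},\qquad
\hat\psi(\xi_1)=\int\frac{2\psi\,d\xi_2}{1+\boldsymbol\xi^2}.\tag{8}$$

The density $\hat\psi$ is smooth and behaves as $2\pi\psi({\bf v})/|\xi_1|+O(\xi_1^{-2})$, an expansion that may be differentiated. The Cauchy integral is thus analytic for ${\rm Im}\,\zeta>0$, continuous up to the real axis, and $O(\ln|\zeta|/|\zeta|)$. If $\psi({\bf v})=0$, it is asymptotic to $\zeta^{-1}\int d\xi_1\,\hat\psi$.

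It follows that $\bar\Pi$ depends only on $\zeta$ and the direction of ${\bf q}$, and that $\bar\Pi=O(\ln|\zeta|)$. Its components orthogonal to ${\bf v}$ have the limit

$$\bar\Pi^{ab}\to\int d\Omega\,u^a\Big[F^b+\frac{u^b\,{\bf v}\cdot{\bf F}}{1-{\bf v}\cdot{\bf u}}\Big]=m^2\delta^{ab}.\tag{9}$$

The last equality expresses the known isotropy of the asymptotic mass [10]. It follows by partial integration from

$$\frac{\partial}{\partial p^l}\Big[u^a\delta^{bl}+\frac{u^au^bv^l}{1-{\bf v}\cdot{\bf u}}\Big]=\frac{\delta^{ab}}{p}.$$

In the extremely prolate plasma $|K\cdot U|$ grows like $|w|$, and the same bounds and limit follow directly from the second form of Eq. (2).

We now invert $\Sigma=\omega^2P_\parallel+K^2P_\perp-\Pi$ in blocks, where $P_\parallel={\bf kk}/{\bf k}^2=1-P_\perp$. We have $K^2=2w\nu+\nu^2-q^2$ and $P_\perp{\bf v}=-{\bf q}/w+O(w^{-2})$. The off-diagonal blocks of $\Delta$ and $\bar\Delta$ are $O(w^{-3}\ln|w|)$ and $O(w^{-2}\ln|w|)$, respectively. To leading order,

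$$P_\parallel\Delta{\bf v}\simeq\frac{\bf v}{w^2},\qquad
P_\perp\Delta{\bf v}\simeq-\frac{\bf q}{2\nu w^2},\qquad
P_\perp{\bf d}\simeq\frac{w\,{\bf q}}{q^2+m^2},\qquad P_\parallel{\bf d}=O(1).\tag{10}$$

Hence, uniformly on a large upper semicircle,

$$\nu wI\to1-\frac{q^2}{q^2+m^2}=\frac{m^2}{q^2+m^2}.$$

We deform the $w$ contour to this semicircle, on which $\int dw/w=-i\pi$. The $\nu$ integral of $1/\nu$ in Eq. (3) equals $-i$. For $t>0$ we obtain the sum rule

$$W=-\frac{m^2}{2(q^2+m^2)}+W_p+\eta W_0,\tag{11}$$

$$W_p=i\int\frac{d\nu}{2\pi}e^{-i\nu t}\sum{\rm Res}_w\,I,\qquad
W_0=\frac i2\int\frac{d\nu}{2\pi}e^{-i\nu t}\,\nu\,{\bf v}\cdot\Delta(\nu,{\bf q})\,{\bf d}_0.\tag{12}$$

Here ${\bf d}_0={\bf d}|_{w=0}$, and the sum runs over the poles of ${\bf d}$ above the contour.

The first term of Eq. (11) is independent of time and of the shape of $f$. The other two describe initial fields lying ahead of the parton. In an isotropic equilibrium plasma they vanish, and the soft result of [2] is recovered.

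## 3 Extremely prolate plasma

We put the $z$ axis along ${\bf n}$ and write ${\bf v}=(s,0,c)$, with $s=\sin\Theta$, $c=\cos\Theta$ and $0<\Theta\le\pi/2$. Let ${\bf k}=k_T{\bf e}_\rho+k_z{\bf n}$, ${\bf e}_\phi={\bf n}\times{\bf e}_\rho$ and $Q^2=\omega^2-k_z^2$. By Eq. (2), the nonzero elements of $\Sigma$ are

$$\begin{aligned}
\Sigma_{\phi\phi}&=Q^2-k_T^2-m^2,&\Sigma_{\rho\rho}&=Q^2-m^2,\\
\Sigma_{\rho z}&=k_Tk_z\frac{Q^2-m^2}{Q^2},\quad&\Sigma_{zz}&=\omega^2-k_T^2-m^2k_T^2\frac{\omega^2+k_z^2}{Q^4}.
\end{aligned}\tag{13}$$

Since $\Sigma_{zz}-\Sigma_{\rho z}^2/\Sigma_{\rho\rho}=\omega^2D/Q^4$ with $D=Q^4-k_T^2(Q^2+m^2)$, the inverse is

$$\Delta=\frac{{\bf e}_\phi{\bf e}_\phi}{\omega^2-\omega_2^2}+\frac{{\bf e}_\rho{\bf e}_\rho}{\omega^2-\omega_1^2}+\frac{\bf hh}{\omega^2D},\qquad
{\bf h}=Q^2{\bf n}-k_zk_T{\bf e}_\rho.\tag{14}$$

Here $\omega_1^2=k_z^2+m^2$, $\omega_2^2={\bf k}^2+m^2$ and $D=(\omega^2-\omega_+^2)(\omega^2-\omega_-^2)$. These are the modes listed in [3], of which only $\omega_-$ can be unstable.

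Write ${\bf q}=q_1(-c,0,s)+q_2(0,1,0)$, so that $k_x=sw-cq_1$ and $k_z=cw+sq_1$. At $\omega=w$ one has $\bar Q^2=k_x^2-q_1^2=k_T^2-q^2$, $\bar{\bf h}\cdot{\bf v}=-sq_1w$, and

$$\bar D=-(q^2+m^2)(k_x^2-q_1^2+a^2),\qquad a^2=\frac{m^2q^2}{q^2+m^2}.\tag{15}$$

Let ${\bf b}=k_T^2{\bf n}-k_zk_T{\bf e}_\rho$. The operator ${\bf k}^2-{\bf kk}$ maps ${\bf e}_\rho$ to $-k_z{\bf b}/k_T$ and ${\bf h}$ to $\omega^2{\bf b}$. Therefore

$${\bf d}={\bf v}-\frac{{\bf k}^2v_\phi\,{\bf e}_\phi}{q^2+m^2}-\Big[\frac{k_zv_\rho}{k_T(\bar Q^2-m^2)}+\frac{sq_1w}{\bar D}\Big]{\bf b}.\tag{16}$$

The apparent singularity at $k_T=0$ cancels, because $\omega_2^2-\omega_1^2=k_T^2$.

We now locate the poles. Under $\omega\to w+i\epsilon$, a real zero of $\bar Q^2-m^2$ moves by $\delta w=-i\epsilon w/(sk_x)$. A real zero of $\bar D$ moves by the same amount times $(q^2+a^2)/(q^2+m^2)$. A real pole thus lies above the contour exactly when $swk_x=k_x(k_x+cq_1)<0$.

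This never happens for $\bar Q^2=m^2$. The function $\bar D$ has one zero above the contour when ${\bf q}$ lies in the strip $\mathcal U=\{s|q_1|<a\}$, and none otherwise. The zero is at $k_x=x$, where

$$x=\begin{cases}i\sqrt{a^2-q_1^2},&|q_1|<a,\\[1mm]-{\rm sgn}(q_1)\sqrt{q_1^2-a^2},&a<|q_1|<a/s,\end{cases}\qquad
w=\frac{x+cq_1}{s},\quad k_z=\frac{cx+q_1}{s}.\tag{17}$$

By Eq. (15) at $w=0$, the strip $\mathcal U$ is also the set on which $\omega_-^2({\bf q})<0$.

At the pole, $k_T^2=q^2-a^2$ and $D=(Q^2+a^2)(Q^2-q^2)$. The residue of $I$ equals $(\omega+w)\,q_1\,{\bf v}\cdot\Delta{\bf b}/[2x(q^2+m^2)]$. Using ${\bf h}\cdot{\bf b}=\omega^2k_T^2$ and ${\bf h}\cdot{\bf v}=cQ^2-sxk_z$, we find

$${\bf v}\cdot\Delta{\bf b}=\frac{r\,q_1(x+cq_1)}{Q^2+a^2}-\frac{sxk_z}{Q^2-m^2}+\frac{r\,(cq^2-sxk_z)}{Q^2-q^2},\qquad r=\frac{q^2}{q^2+2m^2}.\tag{18}$$

The first denominator equals $\omega^2-w^2$ and gives a constant in time. For ${\bf q}\in\mathcal U$ the frequency integral yields

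$$W_p=\frac{q_1}{2(q^2+m^2)}\Big[r\,q_1\Big(1+\frac{cq_1}{x}\Big)-sk_z\,T_m+r\Big(\frac{cq^2}{x}-sk_z\Big)T_q\Big],\tag{19}$$

$$T_M=e^{iwt}\Big(\cos\Omega_Mt-\frac{iw}{\Omega_M}\sin\Omega_Mt\Big),\qquad \Omega_M^2=k_z^2+M^2.\tag{20}$$

The imaginary part of $W_p$ is odd in $q_1$ and drops out of Eq. (3).

For $W_0$ we set $w=0$. Then $v_\rho=-ck_z/k_T$ and ${\bf h}\cdot{\bf v}=c\,\omega^2$, while Eq. (16) gives

$${\bf d}_0=\frac{m^2}{\omega_2^2}\,v_\phi{\bf e}_\phi+\frac{m^2}{\omega_1^2}\,(v_\rho{\bf e}_\rho+c\,{\bf n}).$$

With all frequencies evaluated at ${\bf k}={\bf q}$, the result is

$$W_0=\frac{m^2}{2}\Big[\frac{v_\phi^2\cos\omega_2t}{\omega_2^2}+\frac{v_\rho^2\cos\omega_1t}{\omega_1^2}+\frac{c^2}{\omega_1^2}\,\frac{\omega_+^2\cos\omega_+t-\omega_-^2\cos\omega_-t}{\omega_+^2-\omega_-^2}\Big].\tag{21}$$

## 4 Upper cut-off dependence

Integrating the sum rule gives

$$-\frac{dE}{dt}\Big|_{\rm soft}=\kappa\Big[\ln\Big(1+\frac{\Lambda^2}{m^2}\Big)-H_\Lambda(t)\Big],\qquad
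H_\Lambda=\frac{2}{\pi m^2}\int_{q<\Lambda}d^2q\,(W_p+\eta W_0).\tag{22}$$

We show that $H_\Lambda$ contains no divergence at fixed $t>0$, and then add the hard collisions.

### 4.1 Smooth distributions

For $|\zeta|$ above a suitable $\zeta_0$ and all $q\ge m$, the matrix $\bar\Sigma$ is invertible. Indeed, its longitudinal element is $q^2\zeta^2+O(m^2\ln|\zeta|)$, and by Eq. (9) the Schur complement is $-(q^2+m^2)P_\perp+o(m^2)$.

For $|\zeta|\le\zeta_0$, Eq. (8) shows that all components $\bar\Pi^{\mu\nu}$ are bounded, while $K^2=-q^2$. The Feynman-gauge propagator is then a convergent geometric series once $q$ exceeds some $\Lambda_0\ge m$. The vector ${\bf d}$ is gauge independent, so it has no poles for such $q$. Thus $W_p=0$ for $q>\Lambda_0$. For $\eta=0$ and $\Lambda>\Lambda_0$, the logarithm in Eq. (22) is therefore the *exact* cut-off dependence at all times.

The same series gives ${\bf d}_0={\bf d}_1/q^2+O(q^{-4})$, where ${\bf d}_1$ depends only on the direction of ${\bf q}$. Both ${\bf v}$ and ${\bf d}_0$ are orthogonal to ${\bf q}$, so $W_0$ can also be computed in the Feynman gauge.

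On the $\nu$ contour, $\Pi(\nu,{\bf q})=O(\ln q)$ and $|\nu^2-q^2|\ge\sigma q$. The propagator differs from the free one by $O(|\nu^2-q^2|^{-2}\ln q)$, and hence

$$W_0=\frac{{\bf v}\cdot{\bf d}_1}{2q^2}\cos qt+O(q^{-3}\ln q).$$

The ${\bf q}$ integral of this expression converges at large $q$. So $H_\Lambda(t)$ has a limit $H(t)$ for every $\eta$.

### 4.2 Extremely prolate distribution

Here the strip $\mathcal U$ extends to infinite momenta. We treat in turn the constant part of $W_p$, its time-dependent part, and $W_0$.

**The constant part.** The first term of Eq. (19) is absolutely integrable. With $|q_1|=q\sin\alpha$, $y=1+q^2/m^2$ and $z^2=1-1/(y\sin^2\alpha)$, its contribution to $H_\infty$ is

$$C=\frac2\pi\int_0^{\pi/2}\!d\alpha\,\sin^2\alpha\int_1^{1/(s\sin\alpha)^2}\!dy\,\Big(1+\frac1y-\frac4{y+1}\Big)\Big[1-\frac cz\,\theta(z^2)\Big].$$

The region $z^2<0$ gives

$$C_0=\frac2\pi\int_0^{\pi/2}\!d\alpha\,\sin^2\alpha\Big[\cot^2\alpha+6\ln\sin\alpha-4\ln\frac{1+\sin^2\alpha}{2}\Big]
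=3\ln2+4\big[\sqrt2-1-\ln(1+\sqrt2)\big].$$

In the remaining region we use $\sin^2\alpha\,dy=2z\,dz/(1-z^2)^2$ with $0<z<c$, and integrate over $\alpha$ first:

$$C=C_0-\int_0^c dz\,\frac{c-z}{(1-z^2)^2}\Big[\frac{8}{\sqrt{2-z^2}}-5-z^2\Big]=\ln(2s)-B(\Theta).\tag{23}$$

With $\beta=\sqrt{1+s^2}$, the function $B$ is

$$B(\Theta)=4\ln(1+\beta)-4(\beta-1)-2\ln2-(1+c)\ln(1+c)-(1-c)\ln(1-c).\tag{24}$$

Equation (23) can be checked by differentiating twice in $c$. Since $dB/dc=4c/(1+\beta)-2\,{\rm artanh}\,c\le0$, the function $B$ rises monotonically from $0$ at $\Theta\to0$ to about $0.48$ at $\Theta=\pi/2$.

**The time-dependent part.** The functions $T_m$ and $T_q$ are bounded uniformly in $t$ and ${\bf q}$. For real $x$ we have $\Omega_M^2=w^2+a^2+M^2$, so $|T_M|\le1$. For imaginary $x$ we have ${\rm Im}\,w=|x|/s$ and $|{\rm Im}\,\Omega_M|\le{\rm Im}\,k_z=c|x|/s$, so

$$|T_M|\le e^{-(1-c)|x|t/s}\Big[1+|w|\min\big(t,|\Omega_M|^{-1}\big)\Big].\tag{25}$$

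If $|x|\le|q_1|$, then $|\Omega_M|\ge M\ge a\ge s|w|$. Otherwise $|w|\le\sqrt2|x|/s$. In both cases the right-hand side is bounded.

Any absolutely integrable function multiplied by $T_M$ therefore has an integral that vanishes as $t\to\infty$. For imaginary $x$ this follows from Eq. (25) by dominated convergence. For real $x$ it follows from the Riemann–Lebesgue lemma, since the phases $w\pm\Omega_M$ have nonzero $q_1$ derivatives at fixed $q$.

This covers all time-dependent terms of Eq. (19) except the large-$q$ tail of the one containing $cq^2T_q/x$. In that tail we integrate over $q$ at fixed $q_1/a$. The amplitudes are smooth functions of $1/q$. The phases $w\pm\Omega_q$ have nonnegative imaginary parts and derivatives $\pm1+O(q^{-2})$. One partial integration gives a convergent remainder of order $1/t$, together with a term from the upper limit. Up to $o(1)$, the latter contributes to $H_\Lambda$

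$$\frac{2c}{\pi m^2}\frac{\sin\Lambda t}{t}\int_{-m/s}^{m/s}\frac{q_1\,dq_1}{x}\,e^{iwt}
=-\frac{2c^2}{\pi s}\,J(t)\,\frac{\sin\Lambda t}{mt},\qquad J(t)=\int_{-1}^1d\xi\,e^{-mt\sqrt{1-\xi^2}},\tag{26}$$

where $a=m$ in the integrand. To evaluate the integral we used $q_1dq_1/x=dx=(dw-c\,dk_z)/s$. The $dw$ part vanishes because $w=0$ at both ends. In the other part $w=i\sqrt{m^2-k_z^2}$, and the $k_z$ path, which lies in the closed upper half-plane, is deformed to $[-m,m]$.

We denote by $R(t)$ the convergent rest of the time-dependent contribution of $W_p$. We have shown that $R(t)\to0$ as $t\to\infty$.

**The term $W_0$.** For $c=0$ only the first term of Eq. (21) survives, and its integral converges. For $c>0$ we have $k_T\ge cq$, and at large $q$

$$\omega_+^2=\omega_2^2+O(q^{-2}),\qquad \omega_+^2-\omega_-^2=k_T^2+O(1),\qquad 0<\omega_1^2-\omega_-^2\le2m^2 .$$

Up to absolutely integrable terms, the bracket in Eq. (21) then equals

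$$\frac{c^2\cos\omega_2t}{\omega_1^2}+\Big(\frac{v_\phi^2}{\omega_2^2}+\frac{c^2}{k_T^2}\Big)\cos\omega_2t+\frac{c^2}{k_T^2}\big(\cos\omega_1t-\cos\omega_-t\big).\tag{27}$$

The last term is $O\big(q^{-2}(m+|q_1|)^{-1}\big)$ and is integrable. The second leads to the convergent integral $\int dq\,q^{-1}\cos\omega_2t$. In the first, the angular integral of $\omega_1^{-2}$ is $2\pi/(m\sqrt{m^2+s^2q^2})$. The contribution of $W_0$ to $H_\Lambda$ is therefore

$$\eta\Big[G(t)+\frac{2c^2}{s}\frac{\sin\Lambda t}{mt}\Big]+o(1),$$

with $G$ independent of $\Lambda$.

For real frequencies the constants in these estimates grow at most like a power of $t$. The only exponential term in the bracket of Eq. (21) is $c^2\gamma^2\cosh(\gamma t)/[\omega_1^2(\omega_+^2+\gamma^2)]$ on $\mathcal U$, where $\gamma^2=-\omega_-^2$.

The growth rate is largest at $k_z=0$ and $|q_2|\to\infty$. In terms of $\ell=m^2/q_2$ we have there $\gamma\simeq m-(k_z^2+\ell^2)/2m$ and $d^2q/q_2^2=dk_z\,d\ell/(sm^2)$. Laplace's method gives, for $c>0$,

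$$G(t)\simeq\frac{\cos^2\Theta}{\sin\Theta}\,\frac{e^{mt}}{mt},\qquad mt\to\infty.\tag{28}$$

Collecting the three parts, we obtain for fixed $t>0$ and $\Lambda\to\infty$

$$-\frac{dE}{dt}\Big|_{\rm soft}=\kappa\Big[\ln\frac{\Lambda^2}{2sm^2}+B(\Theta)-R(t)-\eta G(t)+\frac{2c^2}{\pi s}\big(J(t)-\pi\eta\big)\frac{\sin\Lambda t}{mt}\Big]+o(1).\tag{29}$$

For $\eta\neq0$ this expression has the three features reported in [3]:

- Its magnitude grows exponentially in time.
- It oscillates with the cut-off, more strongly at small $\Theta$.
- The logarithmic regime begins at larger cut-offs for later times, because $G$ is built up at $q\sim m\sqrt{mt}$.

The comparison is qualitative, since the cut-off in [3] has a different shape. The oscillation is an effect of the sharp edge. It disappears when $\Lambda$ is averaged over a range much wider than $1/t$, which leaves $H=C+R+\eta G$.

### 4.3 Hard collisions and the total energy loss

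The results so far follow from Eq. (3) alone. For $q>\Lambda\gg m,\,1/t$ we use the standard leading-order description by independent binary collisions with vacuum matrix elements [1,2,5]. We take $\Lambda\ll p\ll E$. In this limit the terms quadratic in the occupation numbers drop out for any $f$, being odd under the exchange of the initial and final plasma momenta [5,6].

Let $n_i({\bf p})$ be the distribution of species $i$, summed over spin and color, and let $t_i=C_i/(N_c^2-1)$, so that $f=2\sum_it_in_i$. With $\hat s=2Ep(1-{\bf v}\cdot{\bf u})$ and $\tau=|\hat t|/\hat s$, the tree-level cross sections have the form

$$\frac{d\sigma_i}{d\hat t}=\frac{g^4C_R\,t_i}{4\pi\hat s^2}\,\Phi_i(\tau),\qquad \Phi_i=\tau^{-2}+O(\tau^{-1}).$$

The flux factor is $\hat s/2Ep$. The leading outgoing parton has lost the energy $E\min(\tau,1-\tau)$. Thus

$$-\frac{dE}{dt}\Big|_{\rm hard}=\frac{g^4C_R}{8\pi}\sum_it_i\int\frac{d^3p}{(2\pi)^3}\frac{n_i}{p}\int_{\Lambda^2/\hat s}d\tau\,\min(\tau,1-\tau)\,\Phi_i
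=\kappa\Big\langle\ln\frac{\hat s}{\Lambda^2}+\lambda_i\Big\rangle.\tag{30}$$

The upper limit is $1$, or $1/2$ for identical partons. The number $\lambda_i$ is the constant accompanying the logarithm in the $\tau$ integral, and the average now includes the species. For $gg\to gg$,

$$\Phi=3-\tau(1-\tau)+\frac{1-\tau}{\tau^2}+\frac{\tau}{(1-\tau)^2},\qquad \lambda=\frac{259}{192}-3\ln2 .$$

The logarithms in Eqs. (22) and (30) have the same coefficient, so the cut-off cancels in their sum:

$$\boxed{-\frac{dE}{dt}=\frac{g^2C_R\,\mu^2}{16\pi}\Big[\Big\langle\ln\frac{4Ep\,(1-{\bf v}\cdot{\bf u})}{\mu^2}+\lambda_i\Big\rangle-H(t)\Big].}\tag{31}$$

The function $H(t)$ depends on neither $\Lambda$ nor $E$. If the initial field is instead defined by a $w$ contour passing above all poles, so that it vanishes ahead of the parton, then $H=0$ at all times, however unstable the plasma.

For the extremely prolate plasma $\langle\ln(1-{\bf v}\cdot{\bf u})\rangle=\ln s$. With $\ln\bar p=\langle\ln p\rangle$ and $\bar\lambda=\langle\lambda_i\rangle$, Eq. (31) becomes

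$$\boxed{-\frac{dE}{dt}=\frac{g^2C_R\,\mu^2}{16\pi}\Big[\ln\frac{2E\bar p}{\mu^2}+\bar\lambda+B(\Theta)-R(t)-\eta\,G(t)\Big].}\tag{32}$$

Here $B$ is given by Eq. (24), $R$ vanishes at late times, and $G$ grows according to Eq. (28).

The soft formula alone reproduces this result when $\Lambda^2=2E\bar p\,e^{\bar\lambda}\sin\Theta$. The effective cut-off is thus of order $\sqrt{E\bar p}$, as in equilibrium [2,11]. Setting it equal to $E$ would double the coefficient of $\ln E$.

## 5 Conclusions

We have shown that the soft energy loss of a light-like parton diverges as $(g^2C_R\mu^2/8\pi)\ln\Lambda$. The coefficient is independent of time, direction and anisotropy. Hard collisions cancel the divergence, and Eq. (31) gives the leading-order energy loss with no cut-off.

In the extremely prolate plasma with a retarded initial field, the energy loss does not grow. It approaches a constant whose angular dependence is $B(\Theta)$, which varies by less than $0.5$ next to a large logarithm. Within the prescriptions (6), exponential growth requires an initial flux tube along the future path of the parton. Its rate is then $\mu/\sqrt2$, and the sign of $\eta$ decides whether the parton gains or loses energy.

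The results hold at weak coupling and fixed $\mu t$, while the growing fields are still too weak to change the momentum distribution. They concern the initial conditions of [3] and a parton moving at the speed of light. A slower parton can be overtaken by the unstable modes it excites, and the sum rule does not apply to it.

## References

[1] E. Braaten and M. H. Thoma, Phys. Rev. D **44**, 1298 (1991); **44**, R2625 (1991).

[2] S. Peigné and A. Peshier, Phys. Rev. D **77**, 014015 (2008); **77**, 114017 (2008), arXiv:0802.4364.

[3] M. E. Carrington, K. Deja and St. Mrówczyński, EPJ Web Conf. **71**, 00095 (2014), arXiv:1312.5913; see also arXiv:1301.4563.

[4] M. E. Carrington, K. Deja and St. Mrówczyński, Phys. Rev. C **92**, 044914 (2015), arXiv:1506.09082.

[5] P. Romatschke and M. Strickland, Phys. Rev. D **71**, 125008 (2005), arXiv:hep-ph/0408275.

[6] M. Cai, Y. Guo and E. Wang, arXiv:2611.33959.

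[7] S. Caron-Huot, Phys. Rev. D **79**, 065039 (2009).

[8] J. Ghiglieri, G. D. Moore and D. Teaney, JHEP **03**, 095 (2016); J. Ghiglieri and D. Teaney, arXiv:1502.03730.

[9] S. Hauksson, S. Jeon and C. Gale, arXiv:2109.04575.

[10] P. Arnold, G. D. Moore and L. G. Yaffe, JHEP **01**, 030 (2003).

[11] J. D. Bjorken, Fermilab preprint PUB-82/59-THY (1982).
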